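\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\def\B#1{\mathbf{#1}}
\def\ol#1{\overline{\mathbf{#1}}}
\def\ba{\bm{\alpha}}
\def\bb{\bm{\beta}}
\def\br{\bm{\rho}}
\def\bxi{\overline{\bm{\xi}}}
\def\D{\,\mathrm{d}}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sing}{Sing}

\title[Forms representing forms: A short proof]{Forms representing forms:\\ A short proof in the definite case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brandes has obtained an asymptotic formula for the number of identical representations of one positive definite integral form by another. We give a short, self-contained proof of her theorem with the same number of variables. One pointwise Weyl inequality supplies an integrable majorant for the exponential sum. This majorant replaces the dissection into major and minor arcs, the pruning process, and the separate estimates for the singular series and the singular integral.
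\end{abstract}

\maketitle

\section{Introduction}

A basic question about a diophantine equation is whether it has as many integral solutions as a probabilistic count predicts. For a form $F\in\Z[x_1,\dots,x_s]$ of degree $d$, the prediction is that the equation $F(\B x)=n$ has about $P^{s-d}$ solutions of size $P$, up to a product of local densities. Birch \cite{birch} proved this when $s-\dim\sing F>2^d(d-1)$. Throughout, $\sing F$ is the complex affine variety $\nabla F=\B 0$.

Brandes \cite{FRF} extended Birch's theorem to the problem in which the integer $n$ is replaced by a form $\psi\in\Z[t_1,\dots,t_m]$ of degree $d$, and one seeks $\ol x=(\B x_1,\dots,\B x_m)\in\Z^{ms}$ with
\begin{equation}\label{rep}
 F(\B x_1t_1+\dots+\B x_mt_m)=\psi(t_1,\dots,t_m)
\end{equation}
identically in the $t_i$. If both forms are positive definite, the number $N(F;\psi)$ of such $\ol x$ is finite, and in \cite{definite} she found an asymptotic formula for it. Our purpose is to give a simpler proof of that formula.

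Let $J$ be the set of $\B j=(j_1,\dots,j_d)$ with $1\le j_1\le\dots\le j_d\le m$, and let $r=\card J=\binom{m+d-1}{d}$. Write $f_{\B j}(\ol x)$ and $n_{\B j}$ for the coefficients of $t_{j_1}\cdots t_{j_d}$ on the left and right of \eqref{rep}. The identity then becomes a system $\B f(\ol x)=\B n$ of $r$ equations, and a solution is non-singular if the Jacobian of $\B f$ has rank $r$ there. Put $n_i=n_{(i,\dots,i)}$, and suppose that each $n_i$ exceeds $1$. As in \cite{definite}, the magnitude, the eccentricity and the normalised coefficients of $\psi$ are
\[
 \langle\psi\rangle=n_1\cdots n_m,\qquad
 \mathcal E(\psi)=\max_{1\le i\le m}\frac{\log\langle\psi\rangle}{m\log n_i},\qquad
 \tilde n_{\B j}=\frac{n_{\B j}}{(n_{j_1}\cdots n_{j_d})^{1/d}}.
\]
The local densities are
\begin{align*}
 \chi_\infty(F;\psi)&=\lim_{\varepsilon\to0}(2\varepsilon)^{-r}\vol\{\bxi\in\R^{ms}:|\B f(\bxi)-\tilde{\B n}|\le\varepsilon\},\\
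 \chi_p(F;\psi)&=\lim_{l\to\infty}p^{l(r-ms)}\card\{\ol x\bmod p^l:\B f(\ol x)\equiv\B n\bmod p^l\}.
\end{align*}
We prove the following result, which is \cite[Theorem 1.1]{definite}.

\begin{thm}[Brandes]\label{main}
Let $d\ge2$ and $m\ge2$. Suppose that the integral forms $F$ and $\psi$ of degree $d$ are positive definite, and that
\begin{equation}\label{hyp}
 s-\dim\sing F>2^{d-1}\max\{2r(d-1),\,rd\,\mathcal E(\psi)\}.
\end{equation}
Then the local densities exist, their product converges absolutely, and there is a $\delta>0$ for which
\[
 N(F;\psi)=\langle\psi\rangle^{\frac{ms-rd}{md}}\Big(\chi_\infty(F;\psi)\prod_p\chi_p(F;\psi)+O\big(\langle\psi\rangle^{-\delta}\big)\Big).
\]
If \eqref{rep} has a non-singular solution over $\R$ then $\chi_\infty(F;\psi)>0$, and if it has one over $\Z_p$ then $\chi_p(F;\psi)>0$.
\end{thm}

We shall see that $\delta$ and the implied constant can be taken to depend only on $F$ and $m$. Two details of the formulation in \cite{definite} need care. First, the real density is taken there over the unit cube, which has to be enlarged when it does not contain the surface $F=1$. Secondly, the $p$-adic condition is stated there over $\Q_p$, but it must be understood over $\Z_p$. Indeed, for $F=4(x_1^2+\dots+x_s^2)$ and $\psi=k^2(t_1^2+\dots+t_m^2)$ with $k$ odd, there is a non-singular rational solution and yet $\chi_2(F;\psi)=0$.

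Before \cite{definite}, formulae of this type concerned quadratic forms. Raghavan \cite{raghavan} used modular forms to treat $s\ge2m+3$ when the successive minima of $\psi$ are comparable, and Dietmann and Harvey \cite{DH} used the circle method to allow unequal minima at the cost of more variables. For a single equation, Diao and Wurzinger \cite{DW} have recently reduced the number of variables in Birch's theorem by adding dilated differencing and Deligne's estimates to Weyl's method. For Theorem \ref{main} itself we know of no proof other than that in \cite{definite}.

That proof starts from a tripartite Weyl lemma, which rests on the geometry of numbers. It then prunes a nested sequence of major arcs, passes to a second family of major arcs with a common denominator, and estimates the singular series and integral separately, partly by appeal to \cite{FRF}.

Our argument uses no arcs. Since $F$ is definite, a smooth weight can be inserted without changing the count, and we obtain a Weyl inequality that holds at every point and loses no logarithm. It holds for each of the $r$ coefficients of the phase separately. The geometric mean of these $r$ bounds is, apart from one constant term, an integrable function on $(\Q/\Z\times\R)^r$, and the theorem follows by a quantitative form of dominated convergence. The two terms in \eqref{hyp} have plain roles: the first makes the majorant integrable, and the second makes the constant term negligible.

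Several ingredients are due to others. The differencing and the use of $\sing F$ are Birch's \cite{birch}, and the observation that differencing can isolate any one coefficient is Brandes's \cite{FRF}. Lemma \ref{shrink} is a variant of Davenport's shrinking lemma \cite[Lemma 12.6]{dav}, and its proof adapts an elementary argument of Bernert \cite[\S6]{bernert}. Smooth weights are familiar from Heath-Brown's work \cite{HB}, and a pointwise Weyl bound for one form, with a logarithmic factor, appears in \cite[Lemma 3.3]{BP}. Bounding complete sums and integrals through a Weyl inequality goes back to Davenport and Birch, and treating them together is the adelic point of view of Igusa \cite{igusa}. Our contribution is to combine these ideas so that a single majorant does all the work. Beyond basic analysis, we quote only two standard facts about the dimension of a variety, both stated in the proof of Lemma \ref{weyl}.

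\section{Setup}\label{setup}

\textbf{Notation.} We write $e(x)=e^{2\pi ix}$. The maximum norm of a vector is $|\B x|$, and its distance from the nearest integer vector in this norm is $\|\B x\|$. Implied constants may depend on $F$, on $m$, and on the weight $w$ and exponent $\theta$ introduced below, but on nothing else. Put
\[
 K=\frac{s-\dim\sing F}{2^{d-1}},\qquad \kappa=\frac{K}{r(d-1)},
\]
so that \eqref{hyp} says that $\kappa>2$ and $K>rd\,\mathcal E(\psi)$.

\medskip

It is convenient to let the sizes of the $\B x_i$ vary freely. For real numbers $1\le P_1\le\dots\le P_m$, write $P=P_1$ and
\[
 P_{\B j}=P_{j_1}\cdots P_{j_d},\qquad V=(P_1\cdots P_m)^s,\qquad
 W=\prod_{\B j\in J}P_{\B j}=(P_1\cdots P_m)^{rd/m}.
\]
With $\ol x^*=(\B x_1/P_1,\dots,\B x_m/P_m)$ we have $f_{\B j}(\ol x)=P_{\B j}f_{\B j}(\ol x^*)$. Fix a smooth function $w:\R^{ms}\to[0,1]$ of compact support, not identically zero. For $\br\in(\Q/\Z)^r$ and $\bb\in\R^r$, let
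\[
 S(\br)=q^{-ms}\sum_{\ol x\bmod q}e(\br\cdot\B f(\ol x)),\qquad
 v(\bb)=\int_{\R^{ms}}w(\bxi)e(\bb\cdot\B f(\bxi))\D\bxi,
\]
where $q$ is any positive integer with $q\br=\B 0$. The singular series and the singular integral are
\[
 \mathfrak S(\B n)=\sum_{\br\in(\Q/\Z)^r}S(\br)e(-\br\cdot\B n),\qquad
 \mathfrak J(\bm\nu)=\int_{\R^r}v(\bb)e(-\bb\cdot\bm\nu)\D\bb.
\]

\begin{thm}\label{weighted}
Let $F$ be an integral form of degree $d\ge2$ with $\kappa>2$, and let $0<\theta<(\kappa-2)/(\kappa+1)$. Then $\mathfrak S$ and $\mathfrak J$ converge absolutely. For every $\B n\in\Z^r$ one has, with $\nu_{\B j}=n_{\B j}/P_{\B j}$,
\[
 \sum_{\substack{\ol x\in\Z^{ms}\\ \B f(\ol x)=\B n}}w(\ol x^*)
 =\frac VW\Big(\mathfrak S(\B n)\mathfrak J(\bm\nu)+O\big(P^{-\theta}+WP^{-K}\big)\Big).
\]
\end{thm}

To deduce Theorem \ref{main}, arrange that $n_1\le\dots\le n_m$ and take $P_i=n_i^{1/d}$, so that $\bm\nu=\tilde{\B n}$. As $F$ is positive definite, we can choose $w$ to equal $1$ on the compact set
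\begin{equation}\label{plateau}
 \{\bxi\in\R^{ms}:F(\bm\xi_i)\le2\ \ (1\le i\le m)\}.
\end{equation}
Every solution of \eqref{rep} has $F(\B x_i/P_i)=1$ for all $i$, so the sum in Theorem \ref{weighted} is exactly $N(F;\psi)$. Moreover,
\[
 V/W=\langle\psi\rangle^{\frac{ms-rd}{md}},\qquad
 \langle\psi\rangle=P^{md\,\mathcal E(\psi)},\qquad
 W=P^{rd\,\mathcal E(\psi)}.
\]
By \eqref{hyp}, both error terms are therefore negative powers of $\langle\psi\rangle$. It remains to prove Theorem \ref{weighted} and to identify the local factors, which we do in \S\ref{circle}.

By orthogonality, the sum in Theorem \ref{weighted} equals
\begin{equation}\label{orth}
 V\int_{(\R/\Z)^r}T(\ba)e(-\ba\cdot\B n)\D\ba,\quad\text{where}\quad
 T(\ba)=\frac1V\sum_{\ol x\in\Z^{ms}}w(\ol x^*)e(\ba\cdot\B f(\ol x)).
\end{equation}
Note that $T$, $S$ and $v$ are all $O(1)$.

\section{The Weyl inequality}

Let $\Phi(\B h_1,\dots,\B h_d)$ be the result of differencing $F$ successively with shifts $\B h_1,\dots,\B h_d$. It is a symmetric $d$-linear form with integer coefficients, and $\Phi(\B x,\dots,\B x)=d!\,F(\B x)$. For $\mathcal H=(\B h_1,\dots,\B h_{d-1})$, define the vector $\B B(\mathcal H)$ by
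\[
 \Phi(\mathcal H,\B y)=\B B(\mathcal H)\cdot\B y.
\]
Choose $c\ge1$ so that $w$ is supported in $[-c/2,c/2]^{ms}$. In this section we fix $\B j\in J$ and write $X_l=cP_{j_l}$, so that $X_1\le\dots\le X_d$.

\begin{lem}\label{diff}
One has
\[
 |T(\ba)|^{2^{d-1}}\ll(X_1\cdots X_{d-1})^{-s}
 \sum_{\substack{|\B h_l|\le X_l\\1\le l\le d-1}}\big(1+X_d\|\alpha_{\B j}\B B(\mathcal H)\|\big)^{-s-1}.
\]
\end{lem}

\begin{proof}
For a function $g$ on $\Z^{ms}$ supported in the box $|\ol x^*|\le c/2$, put $M(g)=V^{-1}\sum_{\ol x}g(\ol x)$ and
\[
 \Delta_{i,\B h}g(\ol x)=g(\B x_1,\dots,\B x_i+\B h,\dots,\B x_m)\,\overline{g(\ol x)}.
\]
Cauchy's inequality, applied to the sum over the vectors other than $\B x_i$, gives
\[
 |M(g)|^2\ll P_i^{-s}\sum_{|\B h|\le cP_i}|M(\Delta_{i,\B h}g)|.
\]
Start from $g=w(\ol x^*)e(\ba\cdot\B f(\ol x))$ and use this with $i=j_1,\dots,j_{d-1}$, each time applying Cauchy's inequality to the shifts already present. We find that $|T(\ba)|^{2^{d-1}}$ is bounded by a constant times the average over $|\B h_l|\le X_l$ of
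\begin{equation}\label{linear}
 \frac1V\Big|\sum_{\ol x}w_{\mathcal H}(\ol x^*)e(\ell_{\mathcal H}(\ol x))\Big|.
\end{equation}
Here $w_{\mathcal H}$ is a product of $w$ with $2^{d-1}-1$ of its translates, and $\ell_{\mathcal H}$ is the corresponding $(d-1)$-fold difference of $\ba\cdot\B f$, which has degree at most $1$.

Differencing $F(\B x_1t_1+\dots+\B x_mt_m)$ by $\B h_l$ in $\B x_{j_l}$ for each $1\le l\le d$ produces $t_{j_1}\cdots t_{j_d}\Phi(\B h_1,\dots,\B h_d)$. This operation therefore sends $f_{\B j}$ to $\Phi$ and annihilates the other components of $\B f$. Hence the coefficient of $\B x_{j_d}$ in $\ell_{\mathcal H}$ is $\bm\gamma=\alpha_{\B j}\B B(\mathcal H)$.

Now sum over $\B x_{j_d}$ in \eqref{linear}, with the other vectors fixed. This sum is trivially $O(X_d^s)$. The derivatives of $w_{\mathcal H}$ are bounded uniformly in $\mathcal H$, so $s+1$ summations by parts, in a coordinate $k$ with $\|\gamma_k\|=\|\bm\gamma\|$, show that it is also $O(X_d^s(X_d\|\bm\gamma\|)^{-s-1})$. Thus \eqref{linear} is $O((1+X_d\|\bm\gamma\|)^{-s-1})$.
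\end{proof}

The next lemma shortens the shifts. It is arranged so that it applies directly to the sum just obtained, and can then be iterated.

\begin{lem}\label{shrink}
Let $L$ be a real symmetric $s\times s$ matrix, and let $1\le H\le X\le Y$. Then, uniformly in $L$,
\[
 X^{-s}\sum_{|\B h|\le X}(1+Y\|L\B h\|)^{-s-1}\ll
 H^{-s}\card\Big\{\B h\in\Z^s:|\B h|\le H,\ \|L\B h\|\le\frac H{XY}\Big\}.
\]
\end{lem}

\begin{proof}
Call the cardinality on the right $U$, and put $k=\lceil X/H\rceil$ and $\eta=1/(3s)$. The lattice
\[
 \Lambda=\{(\B h/X,\;Y(L\B h-\B y)):\B h,\B y\in\Z^s\}\subset\R^{2s}
\]
has at most $U$ points of norm at most $\eta/k$, since for such points $\B y$ is determined by $\B h$.

As $L$ is symmetric, any two points $(\B a,\B b)$ and $(\B a',\B b')$ of $\Lambda$ satisfy
\[
 \B a\cdot\B b'-\B a'\cdot\B b=(Y/X)(\B h'\cdot\B y-\B h\cdot\B y')\in(Y/X)\Z.
\]
If both have norm at most $\eta$, the left side is at most $2s\eta^2<1\le Y/X$ in absolute value, and so vanishes. These short points thus span an isotropic subspace for a non-degenerate bilinear form on $\R^{2s}$. Hence the group $\Gamma\subset\Lambda$ that they generate has rank at most $s$.

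Consider any cube of side $\eta$. The points of $\Lambda$ in it differ by elements of $\Gamma$, so they fall into at most $k^s$ classes modulo $k\Gamma$. If $\B u$ and $\B u'$ lie in the same class, then $(\B u-\B u')/k$ is a point of $\Lambda$ of norm at most $\eta/k$. The cube therefore contains at most $k^sU$ points of $\Lambda$. Covering the region $|\B a|\le1$ by such cubes, we obtain
\[
 \sum_{|\B h|\le X}(1+Y\|L\B h\|)^{-s-1}\le
 \sum_{\substack{(\B a,\B b)\in\Lambda\\|\B a|\le1}}(1+|\B b|)^{-s-1}
 \ll k^sU\sum_{\B u\in\Z^s}(1+|\B u|)^{-s-1}.
\]
The last sum converges, and $k\le2X/H$.
\end{proof}

We measure how well $\alpha\in\R/\Z$ can be approximated by rationals by means of
\[
 Q_{\B j}(\alpha)=\min_{q\in\mathbb N}\big(q+P_{\B j}\|q\alpha\|\big).
\]

\begin{lem}\label{weyl}
For every $\ba$ and every $\B j\in J$ one has
\[
 T(\ba)\ll P_{j_1}^{-K}+Q_{\B j}(\alpha_{\B j})^{-K/(d-1)}.
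\]
\end{lem}

\begin{proof}
Let $1\le H\le P_{j_1}$. As a function of any one $\B h_l$, the vector $\alpha_{\B j}\B B(\mathcal H)$ has the form $L\B h_l$ with $L$ symmetric. We may therefore apply Lemma \ref{shrink} to $\B h_1,\dots,\B h_{d-1}$ in turn in Lemma \ref{diff}. Between applications, we use the fact that the cardinality in Lemma \ref{shrink} is
\[
 \ll\sum_{|\B h|\le H}\big(1+(XY/H)\|L\B h\|\big)^{-s-1}.
\]
The parameter $Y$ starts at $X_d$ and is multiplied by $X_l/H\ge1$ at the $l$-th step, so the condition $X\le Y$ always holds. Since $X_1\cdots X_d\ge P_{\B j}$, the outcome is
\begin{equation}\label{count}
 |T(\ba)|^{2^{d-1}}\ll H^{-(d-1)s}\card\big\{|\mathcal H|\le H:\|\alpha_{\B j}\B B(\mathcal H)\|\le H^{d-1}/P_{\B j}\big\}.
\end{equation}

If a tuple counted here has $\B B(\mathcal H)\ne\B 0$, then the choice $q=|\B B(\mathcal H)|$ shows that $Q_{\B j}(\alpha_{\B j})<CH^{d-1}$, for a constant $C$ depending only on $F$. We take
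\[
 H=\min\big\{P_{j_1},\,(Q_{\B j}(\alpha_{\B j})/C)^{1/(d-1)}\big\},
\]
noting that the lemma is trivial if this is less than $1$. Then every tuple counted in \eqref{count} lies on the cone $Z\subset\mathbb C^{(d-1)s}$ defined by $\B B(\mathcal H)=\B 0$.

The diagonal $\B h_1=\dots=\B h_{d-1}$ has codimension $(d-2)s$. It meets $Z$ in a copy of $\sing F$, because $\B B(\B x,\dots,\B x)=(d-1)!\,\nabla F(\B x)$, and it meets every component of $Z$ at the origin. A non-empty intersection of two irreducible varieties in affine space has codimension at most the sum of their codimensions \cite[Proposition I.7.1]{hartshorne}. Hence $\dim Z\le(d-2)s+\dim\sing F$. A fixed affine variety $Z$ has $O(H^{\dim Z})$ integer points of norm at most $H$ \cite[Lemma 3.1]{birch}. Thus \eqref{count} gives $|T(\ba)|^{2^{d-1}}\ll H^{\dim\sing F-s}$, that is, $T(\ba)\ll H^{-K}$.
\end{proof}

\section{Implementation of the circle method}\label{circle}

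Give $\Omega=\Q/\Z\times\R$ the product of counting measure and Lebesgue measure. For $z=(\rho,\beta)\in\Omega$, where $\rho$ has order $q$, put $Q(z)=q(1+|\beta|)$. For $\B z=(\br,\bb)\in\Omega^r$, put
\[
 Q(\B z)=\prod_{\B j\in J}Q(z_{\B j}),\qquad
 \ba(\B z)=\big(\rho_{\B j}+\beta_{\B j}/P_{\B j}\big)_{\B j\in J}\in(\R/\Z)^r.
\]
Whenever $\lambda>2$, we have
\begin{equation}\label{integrable}
 \int_{\Omega^r}Q(\B z)^{-\lambda}\D\B z=
 \Big(\sum_{q=1}^\infty\varphi(q)q^{-\lambda}\int_\R(1+|\beta|)^{-\lambda}\D\beta\Big)^r<\infty.
\end{equation}
We identify the torus with a subset of $\Omega^r$ by choosing best approximations.

\begin{lem}\label{domain}
There is a set $\mathfrak D\subset\Omega^r$, containing every $\B z$ with $Q(\B z)<P$, which $\B z\mapsto\ba(\B z)$ maps bijectively onto $(\R/\Z)^r$ with $\mathrm d\B z=W\,\mathrm d\ba$, and on which
\begin{equation}\label{majorant}
 T(\ba(\B z))\ll P^{-K}+Q(\B z)^{-\kappa}.
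\end{equation}
\end{lem}

\begin{proof}
For $\B j\in J$ and $\alpha\in[0,1)$, choose $(q,a)\in\mathbb N\times\Z$ to minimise $q+P_{\B j}|q\alpha-a|$, breaking ties lexicographically. Minimality forces $a$ and $q$ to be coprime. Thus the point $\zeta_{\B j}(\alpha)=(a/q,\,P_{\B j}(\alpha-a/q))$ of $\Omega$ satisfies $Q(\zeta_{\B j}(\alpha))=Q_{\B j}(\alpha)$. The map $\zeta_{\B j}$ is injective and piecewise linear with slope $P_{\B j}$. Let $\mathfrak D$ be the product of the images of the $\zeta_{\B j}$. This gives the bijection and the relation between the measures. Some $\B j$ has $Q(z_{\B j})\ge Q(\B z)^{1/r}$, and Lemma \ref{weyl} for this $\B j$ gives \eqref{majorant}.

Suppose that $z=(\rho,\beta)\in\Omega$ has $Q(z)<P$, and let $z'=(\rho',\beta')=\zeta_{\B j}(\alpha)$, where $\alpha\equiv\rho+\beta/P_{\B j}\pmod1$. Then $Q(z')=Q_{\B j}(\alpha)\le Q(z)$. Let $q$ and $q'$ be the orders of $\rho$ and $\rho'$. If $z\ne z'$, then $(\beta-\beta')/P_{\B j}$ is a non-zero multiple of $1/(qq')$, whence
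\[
 P_{\B j}\le qq'|\beta-\beta'|\le Q(z)Q(z')<P^2.
\]
This is impossible, as $d\ge2$. So $z$ lies in the image of every $\zeta_{\B j}$, and it follows that $\mathfrak D$ contains all $\B z$ with $Q(\B z)<P$.
\end{proof}

Since \eqref{majorant} is uniform in the $P_i$, it passes to the limit.

\begin{lem}\label{approx}
For every $\B z=(\br,\bb)\in\Omega^r$ one has
\[
 T(\ba(\B z))-S(\br)v(\bb)\ll Q(\B z)/P\qquad\text{and}\qquad S(\br)v(\bb)\ll Q(\B z)^{-\kappa}.
\]
\end{lem}

\begin{proof}
Let $q$ be the product of the orders of the $\rho_{\B j}$, so that $q(1+|\bb|)\le Q(\B z)$. The first bound is trivial unless $q\le P$. In that case, write
\[
 T(\ba(\B z))=\frac1V\sum_{\ol x}e(\br\cdot\B f(\ol x))G(\ol x^*),\qquad
 G(\bxi)=w(\bxi)e(\bb\cdot\B f(\bxi)).
\]
As $\ol x$ runs through a residue class modulo $q$, the points $\ol x^*$ form a grid whose cells have volume $q^{ms}/V$ and sides at most $q/P$. The function $G$ has bounded support and gradient $O(1+|\bb|)$, so on each class
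\[
 \frac{q^{ms}}V\sum G(\ol x^*)=v(\bb)+O\big(q(1+|\bb|)/P\big).
\]
Summing over the classes gives the first bound.

The second bound does not involve the $P_i$. We may therefore fix $\B z$ and let $P_1=\dots=P_m\to\infty$. Then $T(\ba(\B z))\to S(\br)v(\bb)$ by the first bound, while $\B z\in\mathfrak D$ once $P>Q(\B z)$. The claim follows from \eqref{majorant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
By Lemma \ref{approx} and \eqref{integrable}, the function $S(\br)v(\bb)$ is integrable on $\Omega^r$. Since $S(\B 0)=1$ and $v(\B 0)>0$, both $\mathfrak S$ and $\mathfrak J$ converge absolutely. By \eqref{orth} and Lemma \ref{domain},
\[
 \frac WV\sum_{\B f(\ol x)=\B n}w(\ol x^*)-\mathfrak S(\B n)\mathfrak J(\bm\nu)
 =\int_{\Omega^r}E(\B z)e(-\br\cdot\B n-\bb\cdot\bm\nu)\D\B z,
\]
where $E(\B z)=\B 1_{\mathfrak D}(\B z)T(\ba(\B z))-S(\br)v(\bb)$. We claim that
\begin{equation}\label{error}
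 E(\B z)\ll\min\big\{Q(\B z)/P,\,Q(\B z)^{-\kappa}\big\}+\B 1_{\mathfrak D}(\B z)P^{-K}.
\end{equation}
On $\mathfrak D$ this follows from \eqref{majorant} and Lemma \ref{approx}. Off $\mathfrak D$ we have $Q(\B z)\ge P$, so the minimum is $Q(\B z)^{-\kappa}$, and Lemma \ref{approx} suffices.

The minimum in \eqref{error} is at most
\[
 (Q(\B z)/P)^{\theta}Q(\B z)^{-\kappa(1-\theta)}=P^{-\theta}Q(\B z)^{-\lambda},
 \qquad\lambda=\kappa-\theta(\kappa+1)>2,
\]
so by \eqref{integrable} its integral is $O(P^{-\theta})$. The set $\mathfrak D$ has measure $W$, so the remaining term contributes $WP^{-K}$.
\end{proof}

To complete the proof of Theorem \ref{main}, we identify the local factors, with $w$ and the $P_i$ chosen as in \S\ref{setup}. The group $(\Q/\Z)^r$ is the direct sum of its $p$-primary parts. By the Chinese remainder theorem, $S(\br+\br')=S(\br)S(\br')$ when $\br$ and $\br'$ have coprime orders. Also, by orthogonality,
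\[
 \sum_{p^l\br=\B 0}S(\br)e(-\br\cdot\B n)=p^{l(r-ms)}\card\{\ol x\bmod p^l:\B f(\ol x)\equiv\B n\bmod p^l\}.
\]
As $\sum_{\br}|S(\br)|$ converges, the limits $\chi_p(F;\psi)$ exist, the sum $\sum_p|\chi_p(F;\psi)-1|$ is finite, and $\mathfrak S(\B n)=\prod_p\chi_p(F;\psi)$.

Similarly, $v$ is the Fourier transform of the image of the measure $w(\bxi)\D\bxi$ under $\B f$. Since $v$ is integrable, this image has the continuous density $\mathfrak J$. If $|\B f(\bxi)-\tilde{\B n}|\le1$, then $\bxi$ lies in the set \eqref{plateau}, because the diagonal entries of $\tilde{\B n}$ equal $1$. Hence $w(\bxi)=1$ for such $\bxi$, and $\mathfrak J(\tilde{\B n})=\chi_\infty(F;\psi)$.

Near a non-singular solution, the inverse function theorem over $\R$ or $\Q_p$ lets us take the $r$ components of $\B f$ as part of a system of local coordinates. A non-singular real solution $\ol x$ of \eqref{rep} gives the non-singular solution $\ol x^*$ of $\B f=\tilde{\B n}$. The set on which $|\B f-\tilde{\B n}|\le\varepsilon$ then has volume at least a positive constant times $\varepsilon^r$ for small $\varepsilon$, so $\chi_\infty(F;\psi)>0$. In the same way, a non-singular solution in $\Z_p^{ms}$ shows that the subset of $\Z_p^{ms}$ on which $\B f\equiv\B n\bmod p^l$ has measure at least a positive constant times $p^{-lr}$, so $\chi_p(F;\psi)>0$. This proves Theorem \ref{main}.

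\medskip

The exponent $\delta$ obtained so far depends on the margin $K-rd\,\mathcal E(\psi)$, as it does in \cite{definite}. We close by removing this dependence. Write $Q_*=Q(z_{\B j})$ for $\B j=(m,\dots,m)$. Lemma \ref{weyl} for this index shows that the term $P^{-K}$ in \eqref{majorant} and \eqref{error} may be replaced by
\[
 P_m^{-K}+\min\big\{P^{-K},Q_*^{-K/(d-1)}\big\}\le P_m^{-K}+P^{\lambda(d-1)-K}Q_*^{-\lambda},
\]
with $\lambda$ as above. We have $W\le P_m^{rd}$, and $W\le P^K$ by \eqref{hyp}. The integral of $Q_*^{-\lambda}$ over $\mathfrak D$ is therefore $\ll WP_m^{-d}\le W^{1-1/r}\le P^{K-K/r}$. So the new term contributes
\[
 \ll P^{rd-K}+P^{-(d-1)(\kappa-\lambda)}\ll P^{-\theta},
\]
because $K-rd\ge r(d-1)(\kappa-2)>\theta$ and $\kappa-\lambda>\theta$. Finally, $P\ge W^{1/K}=\langle\psi\rangle^{r/(mK)}$. Thus Theorem \ref{main} holds with $\delta=\theta r/(mK)$, uniformly for all $\psi$ satisfying \eqref{hyp}.

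\end{document}
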